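\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\nz}{\mathbb N}
\newcommand{\ag}{\mathcal A}
\newcommand{\lang}{\mathcal L}
\newcommand{\mg}{\mathcal M}
\newcommand{\ex}{\mathbb E}
\newcommand{\hX}{\widehat X}

\begin{document}
\title{Projectional entropy and the breakwater shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mixing rates at which equality of the topological and the $L$-projectional entropy forces a $\zz^d$ shift to be a full extension of its projection onto an $r$-dimensional sublattice $L$. For shifts in which blocks can be filled in with a nondecreasing gap $f(n)$ at scale $n$, the implication holds if and only if $\inf_n e^{Cf(n)^r}\sum_{m\geq n}f(m)/m^2=0$ for every $C>0$. The critical gap is therefore $(\log n)^{1/r}$, whatever the ambient dimension.

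We also characterize the equality without any mixing assumption. For every shift on a countable amenable group and every subgroup, it holds if and only if the shift contains a closed product over the cosets which carries the whole projectional entropy.
\end{abstract}

\maketitle

\section{Preliminaries}

Schraudner \cite{s} proved that a $\zz^d$ shift with the uniform filling property, whose entropy equals one of its projectional entropies, is a full extension of that projection. Our aim is to find out exactly how fast the filling length may grow before this fails (Theorem \ref{ratethm}), and what the equality means when mixing is dropped altogether (Theorem \ref{productthm}).

Throughout, $\ag$ is a finite alphabet, $\nz=\{1,2,\ldots\}$, and $G$ is a countable amenable group with a left F\o lner sequence $(F_n)$. The main case is $G=\zz^d$. A {\it $G$ shift} is a non-empty closed set $X\subseteq\ag^G$ invariant under the maps $(\sigma_gx)_k=x_{kg}$. For $Z\subseteq\ag^G$ and finite $E\subseteq G$ put $\lang_E(Z):=\{x|_E\mid x\in Z\}$. The {\it topological entropy} of $X$ is
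\begin{equation}\label{inf}
h(X):=\lim_{n\to\infty}\frac{\log|\lang_{F_n}(X)|}{|F_n|}=\inf_E\frac{\log|\lang_E(X)|}{|E|},
\end{equation}
where $E$ runs over the finite non-empty subsets of $G$; the second equality is the infimum rule of \cite{dfr}. We call $X$ {\it entropy minimal} if all its proper subshifts have smaller entropy.

For a subgroup $L\subseteq G$ the projection $X_L:=\{x|_L\mid x\in X\}$ is an $L$ shift, and $h_L(X):=h(X_L)$ is the {\it $L$-projectional entropy} \cite{jkm,pr}. An {\it $L$-product} is a non-empty closed set $Z\subseteq\ag^G$, not necessarily invariant, that contains every point which agrees on each coset $Lg$ with some point of $Z$. Equivalently, each $\lang_E(Z)$ is the cartesian product of the sets $\lang_{E\cap Lg}(Z)$ over the cosets meeting $E$.

The smallest $L$-product containing $X$ is a $G$ shift $\hX$, the {\it full extension} of $X_L$. We say that $X$ is {\it degenerate} (with respect to $L$) if $X=\hX$. Applying \eqref{inf} in $G$ and in $L$, as in \cite{pr}, gives
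\[
h(X)\leq h(\hX)=h_L(X).
\]
In particular a degenerate shift always satisfies $h(X)=h_L(X)$.

An {\it $r$-dimensional sublattice} of $\zz^d$ is a direct summand $L$ of rank $r$. In this case $\hX$ is the shift denoted $(X_L)^{\zz^{d-r}}$ in \cite{s}. We allow $r=d$, where $\hX=X$. Distances in $\zz^d$ are taken in the maximum metric, and $E^{+s}$ is the set of sites within distance $s$ of $E$. A {\it block} is a product of finite intervals. A {\it cube of side $n$} is a translate of $\Lambda_n:=\{1,\ldots,n\}^d$.

We turn to the mixing properties. A {\it gap function} is a nondecreasing map $f:\nz\to\nz$. A $\zz^d$ shift $X$ is {\it $f$-irreducible} if the following holds for every $n$. Whenever $E_1,E_2\subseteq\zz^d$ have diameter less than $n$ and are more than $f(n)$ apart, and $x^1,x^2\in X$, some $x\in X$ agrees with $x^1$ on $E_1$ and with $x^2$ on $E_2$. We call $X$ {\it $f$-filling} if this is required only when $E_1$ is a block, and {\it $f$-block gluing} if it is required only when both sets are blocks.

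Up to the normalization of $f$, the first and third notions are those of \cite{gh,gs}. For constant $f$, compactness shows that the three notions are strong irreducibility, the uniform filling property (UFP) and block gluing.

Finally put
\[
\tau_f(n):=\sum_{m\geq n}\frac{f(m)}{m^2}\in\Bigl[\frac{f(n)}{n},\infty\Bigr].
\]
We call $f$ {\it $r$-small} if for every $C>0$ there is an $n$ with $\tau_f(n)<e^{-Cf(n)^r}$. This is equivalent to the condition in the abstract. For functions of moderate growth it takes a simpler form.

\begin{lemma}\label{smalllemma}
Let $f(n)=O(n^\alpha)$ for some $\alpha<1$. Then $f$ is $r$-small if and only if $\liminf_{n\to\infty}f(n)/(\log n)^{1/r}=0$.
\end{lemma}

\begin{proof}
We have $1/n\leq\tau_f(n)=O(n^{\alpha-1})$. If $f$ is $r$-small, then for each $C$ some $n$ satisfies $Cf(n)^r<\log n$, and these $n$ tend to infinity with $C$. Conversely, along a sequence on which $f(n)^r=o(\log n)$ we get $e^{Cf(n)^r}\tau_f(n)\to0$ for every $C$.
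\end{proof}

\section{Main results on projectional entropy}

Johnson, Kass and Madden \cite[Theorem 4.1]{jkm} showed that an extendible, block gluing $\zz^2$ shift of finite type (SFT) with $h(X)=h_L(X)$ is degenerate. Schraudner extended this as follows, the second case in collaboration with Pavlov.

\begin{theorem}[{\cite[Theorems 2.3 and 2.5]{s}}]\label{oldthm}
Let $X$ be a $\zz^d$ shift and $L$ an $r$-dimensional sublattice, $1\leq r<d$. Assume that $X$ has the UFP, or that $r=1$ and $X$ is block gluing. Then $h(X)=h_L(X)$ if and only if $X$ is degenerate.
\end{theorem}

His electrical wire shift shows that block gluing is not enough for $r=2$. Prusik \cite{pr} later obtained the same equivalence for strongly irreducible shifts on amenable groups and normal subgroups. All these results assume a bounded gap.

Growing gaps have been studied for $\zz$ actions. Pavlov \cite{p2} proved that specification with gap $o(\log n)$ gives a unique measure of maximal entropy, and that this measure has the $K$-property. He \cite{p1} and Kwietniak, Oprocha and Rams \cite{kor} showed that uniqueness can fail at gap $\log n$. These results suggest the logarithmic rate for $r=1$. The next theorem gives the exact condition for every $r$ and every gap function.

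\begin{theorem}\label{ratethm}
Let $L\subsetneq\zz^d$ be an $r$-dimensional sublattice, $1\leq r<d$, and let $f$ be a gap function. The following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is $r$-small.
\item[(b)] Every $f$-filling $\zz^d$ shift $X$ with $h(X)=h_L(X)$ is degenerate.
\item[(c)] Every $f$-irreducible $\zz^d$ shift $X$ with $h(X)=h_L(X)$ is degenerate.
\end{enumerate}
For $r=1$ they are also equivalent to
\begin{enumerate}
\item[(d)] Every $f$-block gluing $\zz^d$ shift $X$ with $h(X)=h_L(X)$ is degenerate.
\end{enumerate}
\end{theorem}

By Lemma \ref{smalllemma}, both cases of Theorem \ref{oldthm} thus remain true for every gap $f(n)=o((\log n)^{1/r})$. Both fail for $f(n)=\lceil c\,(\log(n+1))^{1/r}\rceil$, however small $c>0$ is. The failure comes from the following example, which is built in Section \ref{construction}.

\begin{prop}\label{exampleprop}
Let $L\subseteq\zz^d$ be an $r$-dimensional sublattice, $1\leq r\leq d$, and suppose $f$ is not $r$-small. Then there is an $f$-irreducible $\zz^d$ shift $V$ with $h(V)=h_L(V)$ which properly contains a full shift of the same entropy. If $r<d$, then $V$ is not degenerate.
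\end{prop}

\begin{proof}[Proof of Theorem \ref{ratethm}]
Each of (b) and (d) implies (c), and (c) implies (a) by Proposition \ref{exampleprop}. So let $f$ be $r$-small, and assume that $X$ is $f$-filling, or that $r=1$ and $X$ is $f$-block gluing. We show that $\hX$ is entropy minimal. Since $X\subseteq\hX$ and $h(\hX)=h_L(X)$, this proves (b) and (d). The argument is also valid for $r=d$.

\begin{claim}\label{holeclaim}
Let $B\subseteq\Lambda_n$ be a block, $D:=B^{+f(n)}\cap(B+L)$ and $y,z\in\hX$. Then some $x\in\hX$ agrees with $z$ on $B$ and with $y$ on $\Lambda_n\setminus D$.
\end{claim}

We may define $x$ on each coset $\Gamma$ of $L$ separately. If $\Gamma$ misses $B$, keep $y$. Otherwise choose $y',z'\in X$ agreeing with $y,z$ on $\Gamma$. We need a point of $X$ that agrees with $z'$ on $\Gamma\cap B$ and with $y'$ on $(\Gamma\cap\Lambda_n)\setminus B^{+f(n)}$. If $X$ is $f$-filling, it exists by definition.

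In the other case $\Gamma$ is a line. The set $I_0:=\Gamma\cap B$ is an interval of it, and $(\Gamma\cap\Lambda_n)\setminus B^{+f(n)}$ consists of two possibly empty intervals $I_-,I_+$ on either side of $I_0$. For $I\subseteq\Gamma\cap\Lambda_n$ let $[I]\subseteq\Lambda_n$ be the smallest block containing $I$. If $I$ precedes $I'$ on $\Gamma$, then $[I]$ and $[I']$ are as far apart as $I$ and $I'$; to see this, look at a coordinate in which the generator of $L$ has the largest modulus. We can therefore glue $y'$ on $[I_-]$ to $z'$ on $[I_0]$, and then glue the result on $[I_-\cup I_0]$ to $y'$ on $[I_+]$. This proves the claim.

\begin{claim}\label{speedclaim}
Put $a(n):=n^{-d}\log|\lang_{\Lambda_n}(\hX)|$ and $\gamma:=4d\log|\ag|$. Then $a(n)\leq h_L(X)+\gamma\,\tau_f(n)$ for all $n$.
\end{claim}

We use the doubling estimate of Gangloff and Hellouin de Menibus \cite{gh}. Let $s:=f(2n)$ and suppose $s<n$. The cube $\Lambda_{2n}$ contains $2^d$ cubes of side $n-s$ that are more than $s$ apart. By Claim \ref{holeclaim}, arbitrary patterns of $\hX$ can be placed on them one after another. Hence
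\[
|\lang_{\Lambda_{2n}}(\hX)|\geq|\lang_{\Lambda_{n-s}}(\hX)|^{2^d}\geq\bigl(|\ag|^{-dsn^{d-1}}\,|\lang_{\Lambda_n}(\hX)|\bigr)^{2^d},
\]
that is, $a(n)\leq a(2n)+\frac\gamma2\cdot\frac{f(2n)}{2n}$. For $s\geq n$ this inequality is trivial. Now iterate it, using $a(2^jn)\to h_L(X)$ and $f(N)/N\leq2\sum_{N\leq m<2N}f(m)/m^2$. The claim follows.

\medskip
Let $X'\subsetneq\hX$ be a subshift. Choose $m$ and $P\in\lang_{\Lambda_m}(\hX)\setminus\lang_{\Lambda_m}(X')$. For $n\in\nz$ put $k:=m+2f(n)\leq(m+2)f(n)$. There is a constant $C\geq\log(m+2)$, independent of $n$, with
\[
(1+\gamma)\,(2k)^d\,|\ag|^{m^dk^r}\leq e^{Cf(n)^r}.
\]
Fix an $n$ with $\tau_f(n)<e^{-Cf(n)^r}$. Then $n\geq f(n)/\tau_f(n)>e^Cf(n)\geq k$, so $\Lambda_n$ contains $J\geq(n/2k)^d$ disjoint cubes of side $k$. Write them as $B_i^{+f(n)}$, where $B_i$ is a cube of side $m$, and put $D_i:=B_i^{+f(n)}\cap(B_i+L)$.

Some $r$ of the coordinates separate the points of $L$, so a coset of $L$ meets a cube of side $k$ in at most $k^r$ sites. At most $m^d$ cosets meet $B_i$. Thus $|D_i|\leq m^dk^r$.

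By Claim \ref{holeclaim}, any pattern in $\lang_{\Lambda_n}(\hX)$ can be changed inside $D_i$ so as to show $P$ on $B_i$, while no pattern of $X'$ shows $P$ anywhere. Lemma \ref{countlemma} below, together with \eqref{inf} and Claim \ref{speedclaim}, gives
\begin{align*}
h(X')&\leq a(n)-(2k)^{-d}|\ag|^{-m^dk^r}\\
&\leq h_L(X)+\gamma\,\tau_f(n)-(1+\gamma)e^{-Cf(n)^r}\leq h_L(X)-e^{-Cf(n)^r}.
\end{align*}
So $h(X')<h(\hX)$, as required.
\end{proof}

The case $r=d$ of this proof and of Proposition \ref{exampleprop} gives the optimal form of \cite[Lemma 2.7]{s}, which treats constant $f$.

\begin{corol}
All $f$-filling $\zz^d$ shifts are entropy minimal if and only if $f$ is $d$-small. The same holds for $f$-irreducible shifts.
\end{corol}

Beyond the threshold $X$ need not be a product. Both the electrical wire shift and our example nevertheless contain a product of full entropy, namely the full shift on their blank symbols. We now show that equality can never occur in any other way. Neither mixing nor normality of the subgroup is assumed.

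\begin{theorem}\label{productthm}
Let $X$ be a shift on a countable amenable group $G$ and let $L\subseteq G$ be any subgroup. The following are equivalent.
\begin{enumerate}
\item[(a)] $h(X)=h_L(X)$.
\item[(b)] For every finite $E\subseteq G$ there is an $L$-product $Z\subseteq X$ such that $\log|\lang_E(Z)|\geq h_L(X)\,|E|$.
\item[(c)] There is an $L$-product $Z\subseteq X$ with $\limsup_n|F_n|^{-1}\log|\lang_{F_n}(Z)|=h_L(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (b) and (c) gives $h(X)\geq h_L(X)$, hence (a). Assume (a) and write $h:=h(X)$. We use the variational principle for amenable groups and the fact that every shift has a measure of maximal entropy (see \cite{kl}). Let $\mu$ be such a measure on $X$, and let $\mu_L$ be its image on $X_L$. For finite $E$ and arbitrary $S\subseteq G$, let $H(E\mid S)$ be the Shannon entropy of $x|_E$ given $x|_S$ under $\mu$. It is unchanged when $E$ and $S$ are multiplied on the right by the same element.

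Take independent uniform variables $U_g\in[0,1]$, $g\in G$, independent of $x$. Put $\omega_t:=\{g\mid U_g<t\}$ and
\[
\phi(t):=\ex H\bigl(1_G\mid\omega_t\setminus\{1_G\}\bigr),\qquad
\phi_L(t):=\ex H\bigl(1_G\mid(\omega_t\cap L)\setminus\{1_G\}\bigr).
\]
Kieffer's random order formula \cite{k} says that $h(\mu)=\int_0^1\phi$. (Expand the entropy of $x|_{F_n}$ by the chain rule in the order of the $U_g$, and use the F\o lner property and martingale convergence.) In the group $L$ it gives $h(\mu_L)=\int_0^1\phi_L$. Since $\phi\leq\phi_L$ and $h(\mu_L)\leq h_L(X)=h(\mu)$, we have $\phi(t)=\phi_L(t)$ for almost every $t$.

Fix such a $t\in(0,1)$ and write $\omega:=\omega_t$. The two conditional entropies in the definitions of $\phi(t)$ and $\phi_L(t)$ are then almost surely equal. The law of $\omega$ is invariant under right translations, and for finite $S$ the law of $\omega\cup S$ is absolutely continuous with respect to it. Hence almost surely
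\begin{equation}\label{local}
H(g\mid\omega\cup S)=H\bigl(g\mid(\omega\cup S)\cap Lg\bigr)\quad\text{for all $g\in G$ and all finite $S$.}
\end{equation}
Let $E$ be finite and let $E_1,\ldots,E_p$ be its intersections with the cosets of $L$. Expand $H(E\mid\omega)$ by the chain rule. By \eqref{local}, the term belonging to $g\in E_i$ does not change if the earlier sites outside $E_i$ are removed from the condition. Therefore
\[
H(E\mid\omega)=\sum_{i=1}^pH(E_i\mid\omega),
\]
which means that $x|_{E_1},\ldots,x|_{E_p}$ are conditionally independent given $x|_\omega$. So the conditional law of $x$ given $(\omega,x|_\omega)$ is almost surely a product measure over the cosets. Its support $Z_t$ is a random $L$-product contained in $X$.

To see that $Z_t$ is large, expand $H(E\mid\omega)$ once more, now in the order of the $U_g$. The term belonging to $g\in E\setminus\omega$ is at least $H(g\mid\omega_{U_g})$. As the entropy of a distribution is at most the logarithm of the size of its support,
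\[
\ex\log|\lang_E(Z_t)|\geq\ex H(E\mid\omega)\geq|E|\int_t^1\phi\geq|E|\,(h-t\log|\ag|).
\]

In the Hausdorff topology on closed subsets of $X$, each map $Z\mapsto\lang_E(Z)$ is locally constant. The $L$-products contained in $X$ thus form a compact metrizable space. Let $t\to0$ along admissible values for which the laws of $Z_t$ converge weakly. In the limit we obtain a random $L$-product $Z\subseteq X$ with
\[
\ex\log|\lang_E(Z)|\geq h\,|E|\quad\text{for all finite }E.
\]
This proves (b). The variables $\xi_n:=|F_n|^{-1}\log|\lang_{F_n}(Z)|$ are uniformly bounded, so $\ex\limsup\xi_n\geq h$ by Fatou's lemma. On the other hand $\limsup\xi_n\leq h$ because $Z\subseteq X$. Hence $\limsup\xi_n=h$ almost surely, which proves (c).
\end{proof}

\begin{rem}
In general $Z$ cannot be chosen shift invariant. Let $X\subseteq\{0,1,2\}^{\zz^2}$ consist of the points whose zeros form one of the two checkerboard classes, and let $L$ be the horizontal axis. Then $h(X)=h_L(X)=\frac12\log2$. But $X$ has no degenerate subshift, since moving a single row by one step always leads out of $X$.

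That additivity of entropy forces a relative independence is an idea going back to Berg \cite{b}. For trivial $L$, the growth rate of the largest product subsets is the independence entropy of \cite{lmp}.
\end{rem}

The threshold in Theorem \ref{ratethm} arises because the gap depends on how much of the surrounding point has to be preserved. If it depends only on the inserted pattern, no rate is needed. Call a $G$ shift $X$ {\it locally fillable} if for each finite $E$ there is a finite $D\supseteq E$ such that, for all $y,z\in X$, some $x\in X$ agrees with $z$ on $E$ and with $y$ outside $D$. The argument of \cite{s,pr} carries over to this setting.

\begin{prop}\label{localprop}
Let $X$ be a locally fillable $G$ shift and $L$ any subgroup. Then $h(X)=h_L(X)$ if and only if $X$ is degenerate.
\end{prop}

\begin{proof}
Suppose $P\in\lang_E(\hX)\setminus\lang_E(X)$ and take $D$ as in the definition. Filling coset by coset shows that the same $D$ works for $\hX$. A greedy choice gives at least $(1-o(1))|F_n|/|D|^2$ disjoint translates $Dg\subseteq F_n$. By Lemma \ref{countlemma}, $h(X)\leq h(\hX)-|D|^{-2}|\ag|^{-|D|}<h_L(X)$.
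\end{proof}

\begin{rem}\label{sftrem}
Strongly irreducible shifts are locally fillable by compactness, so normality is not needed in Prusik's theorem. An $f$-filling $\zz^d$ SFT is also locally fillable as soon as $\sup_n(n-2f(n))=\infty$. Indeed, let its forbidden patterns have diameter at most $R$, and let $B$ be a cube of side $m$. Choose $n\geq m+2f(n)+2R$, insert the desired pattern on $B$ while keeping $y$ on $B^{+(f(n)+R)}\setminus B^{+f(n)}$, and continue with $y$ outside. For SFTs, statement (b) of Theorem \ref{ratethm} therefore holds for every sublinear $f$.
\end{rem}

It remains to prove the counting lemma used above. It isolates the argument in the proof of \cite[Lemma 2.7]{s}.

\begin{lemma}\label{countlemma}
Let $\Lambda$ be a finite set and $\mg\subseteq\ag^\Lambda$. Let $D_1,\ldots,D_J\subseteq\Lambda$ be disjoint sets of size at most $q$, and let $P_i$ be a pattern on a subset of $D_i$. Suppose that, for each $i$, every element of $\mg$ can be changed inside $D_i$ into an element of $\mg$ showing $P_i$. Then at most $\exp(-J|\ag|^{-q})\,|\mg|$ elements of $\mg$ show none of the $P_i$.
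\end{lemma}

\begin{proof}
Let $\mg_i$ consist of the elements showing none of $P_1,\ldots,P_i$, so $\mg_0=\mg$. Changing an element inside $D_i$ defines a map $\mg_{i-1}\to\mg_{i-1}\setminus\mg_i$ which is at most $|\ag|^q$-to-one. Hence $|\mg_i|\leq(1-|\ag|^{-q})\,|\mg_{i-1}|$.
\end{proof}

\section{The construction of the breakwater shift $V$}\label{construction}

We prove Proposition \ref{exampleprop} in three steps. First we define a family of subsets of $\zz^r$, thought of as land in a sea, in which every land site is sheltered by a wide piece of land at every scale. Such a set can be described with a bounded number of bits per land site. Next we give the sea so many blank symbols that land cannot add entropy. Finally we stack these configurations along the cosets of $L$, with one restriction between neighboring layers.

Paying for long stretches of free symbols with long runs of one symbol is the idea behind the one-dimensional examples in \cite{p1,kor}. Splitting the blank and restricting adjacent layers are taken from the electrical wire shift \cite{s}. The new ingredients are the sheltering rule and the count in Lemma \ref{landlemma}.

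Since $f$ is not $r$-small, there is a $C_0>0$ with $\tau_f(n)\geq e^{-C_0f(n)^r}$ for all $n$. We may assume $f(n)\leq n$, because passing to $\min(f(n),n)$ strengthens $f$-irreducibility and preserves this inequality. Indeed, if $f(m)\geq m$ for some $m\geq n$, then the new tail at $n$ is at least $1$; otherwise nothing changes from $n$ on.

Fix a basis $u_1,\ldots,u_r$ of $L$ and put
\[
\kappa:=\sum_{i=1}^r\|u_i\|_\infty,\qquad w(n):=1+\Bigl\lfloor\frac{f(n)}{3\kappa}\Bigr\rfloor,\qquad\delta(n):=\kappa\,(w(n)-1)\leq\frac{f(n)}3.
\]
As $w\geq\max(1,f/3\kappa)$, there is a constant $C>0$ with
\begin{equation}\label{large}
\tau_w(n)\geq e^{-Cw(n)^r}\quad\text{for all }n.
\end{equation}
In particular $w$ is unbounded.

\begin{step}[Sheltered sets]
Call $S\subseteq\zz^r$ {\it sheltered} if for every $z\in S$ and every $n\in\nz$, one of the sites $z+i\vec e_1$ with $0\leq i\leq4n$ lies in a cube of side $w(n)$ contained in $S$. This condition is closed and translation invariant, and both $\emptyset$ and $\zz^r$ satisfy it.

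\begin{lemma}\label{landlemma}
There is a constant $\beta$ with the following property. For every $\varepsilon>0$, all sufficiently large $M$ and all $N\geq0$, at most $e^{\beta N+\varepsilon M^r}$ sets of cardinality $N$ have the form $S\cap\{1,\ldots,M\}^r$ with $S$ sheltered.
\end{lemma}

\begin{proof}
For $t\in\nz$ let $n_t:=\min\{n\mid w(n)>t\}$. If $n_t>1$, then \eqref{large} gives
\[
e^{-Ct^r}\leq\tau_w(n_t-1)\leq\frac{4w(n_t)}{n_t^2}+\tau_w(n_t)\leq5\,\tau_w(n_t).
\]
If $n_t=1$, then $\tau_w(n_t)\geq1$. Choose $T$ so large that, for every $M$, a set of $M^r$ elements has at most $e^{\varepsilon M^r}$ subsets of size at most $2M^r/T$. Then choose $I$ with
\begin{equation}\label{trunc}
\sum_{n=n_t}^I\frac{w(n)}{n^2}\geq\frac1{10}\,e^{-Ct^r}\qquad(1\leq t\leq T).
\end{equation}

Let $\Lambda:=\{1,\ldots,M\}^r$ and $Z=S\cap\Lambda$, where $S$ is sheltered and $|Z|=N$. We call the nearest-neighbor components of $Z$ {\it islands}. The {\it width} of an island is the largest side of a cube contained in it. An island is {\it coarse} if its width exceeds $T$ or if it comes within distance $b:=4I+w(I)$ of the complement of $\Lambda$. For large $M$ there are at most $M^r/T+2rbM^{r-1}\leq2M^r/T$ coarse islands.

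For $0\leq t\leq T$ let $Z_t$ be the union of the coarse islands and the islands of width greater than $t$. Thus $Z_T\subseteq\ldots\subseteq Z_0=Z$. A {\it run} of $Z_t$ is a maximal segment $\{p,p+\vec e_1,\ldots,p+(\ell-1)\vec e_1\}\subseteq Z_t$; it starts at $p$ and has length $\ell$. For $1\leq t\leq T$ let $W_t$ be the set of $v\in\Lambda$ such that, for every $n\in[n_t,I]$, a run of $Z_t$ of length at least $w(n)$ starts at one of $v+\vec e_1,\ldots,v+4n\vec e_1$. The set $W_t$ is determined by $Z_t$. We claim that
\begin{equation}\label{candidates}
Z_{t-1}\setminus Z_t\subseteq W_t\qquad\text{and}\qquad|W_t|\leq80\,e^{Ct^r}N.
\end{equation}

Let $z\in Z_{t-1}\setminus Z_t$ and $n\in[n_t,I]$. Some $z+i\vec e_1$ with $0\leq i\leq4n$ lies in a cube of side $w(n)$ contained in $S$. The island of $z$ is not coarse, so this cube lies in $\Lambda$. Since $w(n)>t$, it lies in $Z_t$. The run of $Z_t$ through $z+i\vec e_1$ has length at least $w(n)$ and does not contain $z$, so it starts at one of $z+\vec e_1,\ldots,z+i\vec e_1$. Hence $z\in W_t$.

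For the bound on $|W_t|$, let $R(\ell)$ be the number of runs of $Z_t$ of length at least $\ell$, so that $\sum_{\ell\geq1}R(\ell)=|Z_t|\leq N$. For $1\leq\ell\leq w(I)$ let $m(\ell)$ be the least $n\in[n_t,I]$ with $w(n)\geq\ell$. The definition of $W_t$, used with $n=m(\ell)$, gives $|W_t|\leq4m(\ell)R(\ell)$. Therefore
\[
|W_t|\sum_{n=n_t}^I\frac{w(n)}{n^2}=|W_t|\sum_{\ell=1}^{w(I)}\sum_{n=m(\ell)}^I\frac1{n^2}\leq\sum_{\ell=1}^{w(I)}\frac{2|W_t|}{m(\ell)}\leq8N.
\]
Together with \eqref{trunc} this proves \eqref{candidates}.

Now put $\theta:=e^{-C-1}<\frac12$ and $\lambda:=\theta/(2r)^2$, and give each finite set $Q$ the weight $\lambda^{|Q|}$. At most $(2r)^{2s}$ connected sets of size $s$ contain a given site, because each is traced by a walk of length $2(s-1)$ from that site. So the connected sets of size at least $s$ through a given site have total weight at most $2\theta^s\leq1$.

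We sum the weights of all possible $Z$ by choosing $Z_T,Z_{T-1},\ldots,Z_0$ in turn, marking one site in each island. By the choice of $T$, the possible sets $Z_T$ have total weight at most $e^{\varepsilon M^r}$. Given $Z_t$, the set $Z_{t-1}\setminus Z_t$ is a disjoint union of connected sets of size at least $t^r$, with marked sites in $W_t$. By \eqref{candidates}, the possibilities for it have total weight at most
\[
\bigl(1+2\theta^{t^r}\bigr)^{80e^{Ct^r}N}\leq\exp\bigl(160\,e^{-t^r}N\bigr).
\]
Since $\sum_{t\geq1}e^{-t^r}<1$, all the sets $Z$ together weigh at most $e^{160N+\varepsilon M^r}$. Each of them weighs $\lambda^N$, so $\beta:=160-\log\lambda$ works. It does not depend on $\varepsilon$.
\end{proof}
\end{step}

\begin{step}[Adding the blanks]
Fix an integer $K\geq2e^\beta$ and let $\ag:=\{0,*\}\cup\{1,\ldots,K\}$. We call $0$ and $*$ the land symbols and $1,\ldots,K$ the blanks. Let $Y\subseteq\ag^{\zz^r}$ be the shift of all points whose set of land sites is sheltered.

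\begin{lemma}
$h(Y)=\log K$.
\end{lemma}

\begin{proof}
The full shift on the blanks lies in $Y$, so $h(Y)\geq\log K$. By Lemma \ref{landlemma}, for every $\varepsilon>0$ and large $M$ the number of patterns of $Y$ on a cube of side $M$ is at most
\[
\sum_{N=0}^{M^r}e^{\beta N+\varepsilon M^r}\,2^NK^{M^r-N}\leq(M^r+1)\,e^{\varepsilon M^r}K^{M^r}.\qedhere
\]
\end{proof}
\end{step}

\begin{step}[The $\zz^d$ breakwater shift]
Identify each coset of $L$ with $\zz^r$ by means of the basis $u_1,\ldots,u_r$. Cubes of side $s$ then become sets $v+\{\sum_ia_iu_i\mid0\leq a_i<s\}$, which we call {\it $L$-cubes}. An $L$-cube of side $w(n)$ has diameter at most $\delta(n)$.

Let $V$ consist of the points of $\ag^{\zz^d}$ whose restriction to every coset lies in $Y$. If $r<d$, we also fix a standard basis vector $\vec e\notin L$ and forbid the symbol $*$ to occur at both $v$ and $v+\vec e$, for any $v$.

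A point of $Y$ placed on $L$ and extended by blanks belongs to $V$, so $V_L=Y$. Moreover $V$ contains the full shift on the blanks, and does so properly because of the constant point $0$. Thus
\[
\log K\leq h(V)\leq h_L(V)=\log K.
\]
If $r<d$, the constant point $*$ lies in $\widehat V\setminus V$, so $V$ is not degenerate. The next lemma completes the proof of Proposition \ref{exampleprop}.

\begin{lemma}
$V$ is $f$-irreducible.
\end{lemma}

\begin{proof}
Let $E_1,E_2$ have diameter less than $n$ and be more than $f(n)$ apart, and let $x^1,x^2\in V$. Let $O$ be the union of all $L$-cubes of side $w(n)$ that miss $E_1\cup E_2$, and put $E_j':=E_j^{+\delta(n)}\setminus O\supseteq E_j$. The sets $O,E_1',E_2'$ cover $\zz^d$, and
\begin{equation}\label{apart}
\operatorname{dist}(E_1',E_2')>f(n)-2\delta(n)\geq\max(\delta(n),1).
\end{equation}
Define $x:=x^j$ on $E_j'$ and $x:=0$ on $O$. By \eqref{apart}, $x$ obeys the restriction on the symbol $*$. It remains to check the sheltering condition for a land site $z$ of $x$ and a scale $m$.

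Suppose first that $m\geq n$. Each set $E_j^{+\delta(m)}$ lies in a cube of side $n+2\delta(m)\leq2m$, so it contains at most $2m$ of the sites $z+iu_1$. Hence one of these sites with $0\leq i\leq4m$ lies in neither set. Any $L$-cube of side $w(m)$ through it misses $E_1\cup E_2$. Being a union of $L$-cubes of side $w(n)$, it lies in $O$ and so consists of land.

Now let $m<n$. If $w(m)=1$ there is nothing to prove, so we may assume $w(n)\geq w(m)\geq2$. Then $\|u_1\|_\infty\leq\delta(n)$. Every site of $O$ lies in an $L$-cube of side $w(m)$ contained in $O$, so we are done if one of the sites $z+iu_1$, $0\leq i\leq4m$, belongs to $O$. Otherwise \eqref{apart} shows that they all belong to the same set $E_j'$. As $z$ is a land site of $x^j$, one of them lies in an $L$-cube $Q$ of side $w(m)$ consisting of land in $x^j$. The diameter of $Q$ is at most $\delta(n)$, so $Q\subseteq E_j'\cup O$ by \eqref{apart}. Hence $Q$ consists of land in $x$ as well.
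\end{proof}

By Remark \ref{sftrem}, the shift $V$ is not of finite type when $f$ is sublinear and $r<d$. That remark does not apply to block gluing, for which SFTs realize many gap functions between logarithmic and linear \cite{st}. We have not been able to decide the following.

\begin{question}
Is the logarithmic threshold in part (d) of Theorem \ref{ratethm} still sharp among shifts of finite type? That is, is there an $O(\log n)$-block gluing $\zz^2$ SFT $X$ with $h(X)=h_L(X)$ for a $1$-dimensional sublattice $L$ which is not degenerate?
\end{question}
\end{step}

\end{document}
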